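\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools,hyperref}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Hf}{{\boldsymbol{f}}}
\newcommand{\Hg}{{\boldsymbol{g}}}
\newcommand{\Hh}{{\boldsymbol{h}}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
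\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title[Exact factorization of triple product $p$-adic $L$-functions]{Exact factorization of triple product $p$-adic $L$-functions at every prime and every finite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hg$ and $\Hh$ be $p$-adic families of theta series of an imaginary quadratic field $K$. We show that the $\Hf$-unbalanced triple product $p$-adic $L$-function of $(\Hf,\Hg,\Hh)$ is an explicit unit times the product of two anticyclotomic $p$-adic $L$-functions, divided by a Petersson norm. The prime $p$ and the field $K$ are arbitrary, $\Hf$ is a Hida or a Coleman family, and nothing is assumed on its residual representation. A second theorem covers all tame levels, conductors and test vectors. This extends a theorem of Marannino and, in his setting, turns it into an integral identity in all five variables with no ambiguity of sign.
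\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The unbalanced triple product $p$-adic $L$-function}\label{setting}
Let $p$ be any prime, $p=2$ included, and let $L$ be a sufficiently large finite extension of $\Q_p$. Let $K$ be an imaginary quadratic field, with ring of integers $\OO$, discriminant $-d_K$ and quadratic character $\chi_K$. Write $\OO(c)$ for the order of conductor $c$, and put $\delta=\sqrt{-d_K}$ and $r=\ord_p(d_K)$.

Let $\Hf$ be a cuspidal Hida family or Coleman family. Its coefficient ring $\I$ is a normal domain, finite over the Iwasawa algebra, resp.\ over the algebra of a closed disc around a classical weight. Let $\FF$ be the fraction field of $\I$. We normalize the central character $\omega:\Q^\times\backslash\hat\Q^\times\to\I^\times$ so that the Hecke polynomial at a prime $\ell$ not dividing the level is $X^2-a_\ell(\Hf)X+\ell\omega_\ell(\ell)$.

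Let $R\supseteq\I$ be a domain of the same type as $\I$ (complete local noetherian with finite residue field, resp.\ affinoid). Consider continuous characters
\begin{equation}\label{selfdual}
\eta_1,\eta_2:K^\times\backslash\hat K^\times\to R^\times\qquad\text{with}\qquad\eta_1\eta_2|_{\hat\Q^\times}=\omega,
\end{equation}
and put $\varphi=\eta_1\eta_2$ and $\psi=\eta_1\eta_2^\sigma$, where $\eta_2^\sigma(t)=\eta_2(\bar t)$. Let $\Hg=\theta_{\eta_1}$ and $\Hh=\theta_{\eta_2}$, where $\theta_\eta=\sum\eta(\mathfrak a)q^{[\OO:\mathfrak a]}$ is summed over the integral ideals prime to $p$ and to the tame conductor of $\eta$. The usual twist of $\Hh$ by a $p$-adic power of $d=q\frac{d}{dq}$ is thus absorbed in $\eta_2$.

A point $w$ of $\I$ is \emph{good} if $\Hf_w$ is a classical cusp form of weight $k\ge2$ and slope $<k-1$, whose Hecke polynomial at $p$ has distinct roots in case it is $p$-old. A point $w$ of $R$ is \emph{classical} if it lies over a good point and, at $w$, one has $\eta_{i,p}(x)=x^{-a_i}\bar x^{-b_i}$ near $1$ with $a_i,b_i\in\Z_{\ge0}$. Then $\Hg_w$ and $\Hh_w$ are derivatives of modular forms, and their product is quasimodular of weight $k$. These are the $\Hf$-unbalanced points.

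For the first theorem we use newforms as test vectors, and we assume:
\begin{itemize}
\item[(A)] $\Hf$ is new of tame level $N$ prime to $d_K$, and $\omega$ is unramified outside $p$;
\item[(B)] $\eta_1$ and $\eta_2$ have tame conductor $c\OO$ with $(c,Np)=1$, and for each $\ell\mid c$ one of $\varphi,\psi$ is non-trivial on $\OO(c/\ell)_\ell^\times$;
\item[(C)] the classical points of $R$ are Zariski dense.
\end{itemize}
Let $D$ be the prime-to-$p$ part of $c^2d_K$. The triple product $p$-adic $L$-function $\Ls(\Hf,\Hg,\Hh)\in R\otimes_\I\FF$, if it exists, is characterized by its values at classical points:
\begin{equation}\label{interp}
\Ls(\Hf,\Hg,\Hh)(w)=\text{the coefficient of $\Hf_w$ in }\Tr_{ND/N}\big(\Hg_w(q^N)\,\Hh_w(q)\big).
\end{equation}
By Ichino's formula, the squares of these numbers are central triple product $L$-values up to periods and local factors. For a Hida family with congruence number $\eta_\Hf$, the function constructed in \cite{Hsi21} and \cite{Mar23} is $\Ls_p^f=\eta_\Hf\cdot\Ls$.

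\subsection{Factorization of triple product $p$-adic $L$-functions}
Marannino \cite[theorem 1.3]{Mar23} factors a projection of $\Ls_p^f$ from five variables to three. His identity holds up to sign, after inverting $p$, and with a factor $\mathscr A$ given by an interpolation property. He assumes that $\Hf$ is ordinary with absolutely irreducible and $p$-distinguished residual representation, that $p\ge5$ is inert in $K$ and prime to its class number, that $d_K$ is odd, that $N$ is squarefree, and that the primes dividing $c$ split in $K$. None of these conditions is needed.

\begin{teo}[cf.\ theorem \ref{explicit}]\label{A}
Assume \textup{(A)--(C)}. Then $\Ls(\Hf,\Hg,\Hh)$ exists. It vanishes if $\chi_K(N)=1$. If $\chi_K(N)=-1$, then
\begin{equation}\label{main}
\Ls(\Hf,\Hg,\Hh)=\mathfrak C\cdot\frac{\Theta_c(\Phi,\varphi)\,\Theta_c(\Phi,\psi)}{\langle\Phi,\Phi\rangle},
\qquad
\mathfrak C=\frac{2\,\uu\,\mathfrak g}{a_p(\Hf)^r\,(\#\OO(c)^\times)^2}.
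\end{equation}
\end{teo}

The terms in this formula are the following.
\begin{itemize}
\item[(i)] $\Phi$ is the transfer of $\Hf$ to a definite quaternion order of discriminant $N$, and $\langle\Phi,\Phi\rangle$ is its $p$-adic Petersson norm \eqref{pet}. The scaling of $\Phi$ is irrelevant.
\item[(ii)] $\Theta_c(\Phi,\cdot)$ is the square-root anticyclotomic $p$-adic $L$-function, or theta element, of tame conductor $c$; see \eqref{thetac}.
\item[(iii)] $\uu\in R^\times$ is the product \eqref{unit} of three values of $\eta_1$ and $\eta_2$. The $p$-adic unit $\mathfrak g$ is the product of Gauss sums \eqref{gauss}. So $\mathfrak C$ is a unit of $R[1/p]$, and of $R$ if $p\ge5$.
\end{itemize}

For Hida families we obtain an integral statement. Call $\Phi$ \emph{primitive} if its values lie in $\I$ and are not all contained in one prime of height one. This can always be arranged when $\I$ is the Iwasawa algebra.

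\begin{cor}[cf.\ corollary \ref{integral}]
Assume moreover that $\chi_K(N)=-1$, that $\Hf$ is a Hida family and that $\Phi$ is primitive. Then $\mathscr A_\Hf:=\eta_\Hf/\langle\Phi,\Phi\rangle$ lies in $\I$, and
\[
\Ls_p^f(\Hf,\Hg,\Hh)=\mathfrak C\cdot\mathscr A_\Hf\cdot\Theta_c(\Phi,\varphi)\cdot\Theta_c(\Phi,\psi).
\]
\end{cor}

\subsection{Arbitrary levels and test vectors}
Conditions (A)--(C) only serve to single out a test vector and to define $\Ls$ by interpolation. In section \ref{sec2} we attach a $q$-expansion $\Xi_W$ to any test vector $W$ for $(\Hg,\Hh)$. We define $\Ls(\Hf,W)$ directly, as the first coefficient of the $\Hf$-component of $\Xi_W$.

\begin{teo}[cf.\ theorem \ref{general}]\label{B}
Let $\Hf$ have any tame level and character, and let $\eta_1,\eta_2$ be any characters as in \eqref{selfdual}.
\begin{itemize}
\item[(i)] For every $W$, the function $\Ls(\Hf,W)\in R\otimes_\I\FF$ exists. It is an explicit finite sum of terms $\uu\,\Theta(\Phi,\varphi)\,\Theta(\Phi',\psi)$. In each term, $\Phi$ and $\Phi'$ are $\Hf$-eigenforms over $\FF$ on a definite quaternion algebra containing $K$ and split at $p$.
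\item[(ii)] For every such algebra and all such $\Phi,\Phi'$, of any tame level, there is a test vector $W$ with coefficients in $\FF$ for which
\[
\Ls(\Hf,W)=\uu\,\Theta(\Phi,\varphi)\,\Theta(\Phi',\psi).
\]
\end{itemize}
\end{teo}

Both theorems come from theorem \ref{pointwise}. It holds at each point of the eigencurve, classical or not, except possibly those of integral weight $k\ge2$ and slope $\ge k-1$.

The proof uses no complex $L$-values. A product of two binary theta series is a sum of theta series of quaternion algebras. High powers of $U_p$ only see the quaternions which are $p$-adically close to matrices $v\otimes v'$ of rank one, and on these the coefficient splits as $\varphi_p(v)^{-1}\psi_p(v')^{-1}$. The main step, theorem \ref{key}, computes the finite slope components of a $p$-adic quaternary theta series from its coefficient on rank one matrices.

\begin{rmk}
We comment on earlier work and on the ideas taken from it.
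\begin{itemize}
\item[(i)] Besides \cite{Mar23}, factorizations of this kind appear in \cite[proposition 8.1]{Hsi21} and \cite{CD23} for split $p$, and in \cite[theorem 3.1]{BSV22} for inert $p$ and theta series of weight one. They concern ordinary $\Hf$ and are proved by comparing the interpolation formulas of the squares. The inert case is applied in \cite{Mar25}, still under the assumptions on $p$, $N$, $c$ and the residual representation listed above.
\item[(ii)] Passing to Coleman families is proposed in \cite[remark 1.2(iv)]{Mar23}. The construction of \cite{AI21} needs overconvergent families $\Hg$ and $\Hh$. Our use of the powers of the reduced norm in lemma \ref{inj} is modelled on the filtration of nearly overconvergent forms in \cite{Urb14} and \cite{AI21}.
\item[(iii)] The splitting of quaternionic theta series at CM points is classical; see \cite{Gro87}, \cite{Xue05}, \cite{Hid06}, and \cite{YZZ13}, whose formalism we borrow. Cai, Fan and Jiang \cite{CFJ23} use it to relate the complex periods of Ichino and Waldspurger, and they suggest applying this to $p$-adic families. Proposition \ref{seesaw} is a version of this seesaw identity for $p$-adic characters.
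\item[(iv)] For theta elements see \cite{BD96}, \cite{CH18} and \cite{CL16}. We write them through distributions, as in \cite{BD07} and \cite{Kim17}. Pairings like \eqref{pet} are used in \cite{GS20} and \cite{Hsi21}.
\item[(v)] The setting of \cite[section 5]{Mar23}, whose branch characters have conductor $c$, satisfies (A)--(C) and $\chi_K(N)=-1$. In section 5.3 there, both $\Hg$ and $\Hh$ are evaluated at $q^N$. Such a product is old at $N$ and has no $\Hf$-component. We read this as a misprint and shift only one factor.
\end{itemize}
\end{rmk}

\subsection*{Notation and conventions}
We fix an isomorphism $\bar\Q_p\cong\mathbb C$. A hat denotes tensor product with $\hat\Z$, and a subscript $\ell$ or $S$ denotes the component at $\ell$ or at a set of primes $S$. On $K$ and on quaternion algebras we write $\nu(x)=x\bar x$. The Haar measure on $K_\ell^\times$ gives volume $1$ to $\OO_\ell^\times$, and discrete groups carry the counting measure. All our Haar integrals are finite sums.

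Throughout, $S$ is a finite set of primes with $p\notin S$. It contains all other primes at which $K$, $\eta_1$, $\eta_2$ or $\Hf$ is ramified. We put $\kappa=\omega_p^{-1}|_{\Z_p^\times}$, extended by zero to $\Z_p$. In sections \ref{sec2}--\ref{sec4} we work at a single point, so all characters take values in $L$. The \emph{weight} $k\in L$ is then defined by $\kappa(z)=z^{k-2}$ for $z$ near $1$.

\section{Slope projection and triple product $p$-adic $L$-values}\label{sec2}

\subsection{The slope projection}
Let $\mathcal Q$ be the Banach space of series $F=\sum a_n(F)q^n$ with bounded coefficients in $L$, indexed by the positive elements of $\Z[1/S]$. The polynomial ring $\T=L[T_\ell:\ell\notin S]$, in which we write $U_p=T_p$, acts by
\[
a_n(T_\ell F)=a_{n\ell}(F)+\ell\omega_\ell(\ell)a_{n/\ell}(F)\quad(\ell\ne p),\qquad a_n(U_pF)=a_{np}(F).
\]
An \emph{eigensystem} is a homomorphism $f:\T\to L$ with $a_p(f):=f(U_p)\neq0$.

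\begin{defi}
We call $F\in\mathcal Q$ \emph{decomposable} if for every integer $s\ge0$ we can write $F=F'+F''$, where $\T F'$ is finite-dimensional with $U_p$-slopes $\le s$, and $(p^{-s}U_p)^nF''\to0$. For an eigensystem $f$ of slope $\le s$, let $F_f$ be the component of $F'$ in the generalized $f$-eigenspace of $\T F'$.
\end{defi}

The decomposition is unique, since a non-zero vector of slopes $\le s$ does not tend to $0$ under the powers of $p^{-s}U_p$. So $F_f$ is linear in $F$ and independent of $s$. For $s=0$ one has $F'=\lim U_p^{n!}F$, the ordinary projection. If $U_p^rF$ is decomposable, then so is $F$: take $F'=U_p^{-r}(U_p^rF)'$, the inverse being computed in $\T(U_p^rF)'$.

\begin{rmk}\label{hol}
A quasimodular form $F\in\mathcal Q$ of weight $k$ and character $\omega$ is decomposable. Write $F=\sum d^iF_i$, with $F_i$ modular of weight $k-2i$ (up to a multiple of $E_2$ in weight $2$). The eigensystem $f$ of a cusp form of weight $k$ does not occur in the terms with $i\ge1$, as their Hodge--Tate weights differ from those of $f$. So $F_f$ is the usual $f$-component of the holomorphic projection of $F$, and the coefficient in \eqref{interp} is $a_1(F_f)$.
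\end{rmk}

\subsection{Test vectors}
Let $\eta\in\{\eta_1,\eta_2\}$ and $W'\in C_c^\infty(K_S\times\Q_S^\times)$. Extend $W'$ to $\hat K\times\hat\Q^\times$ by the factor $\one_{\OO_\ell}\otimes\one_{\Z_\ell^\times}$ at each $\ell\notin S\cup\{p\}$, and by $\eta_p^{-1}\one_{\OO_p^\times}\otimes\one_{\Z_p^\times}$ at $p$. Put
\[
\theta(\eta,W')=\sum_{n\in\Q_{>0}}q^n\int_{\hat K^\times}\eta(x)\,W'\big(x,n/\nu(x)\big)\,dx\in\mathcal Q.
\]
For algebraic $\eta$, these are the theta lifts of $\eta$ which agree with $\theta_\eta$ outside $S$ and have arbitrary components at $S$ (cf.\ \cite{JL70}).

\begin{defi}
A \emph{test vector} is a function $W(x,\lambda_1,y,\lambda_2)$ in $C_c^\infty((K_S\times\Q_S^\times)^2)$ which is unchanged when $\lambda_1$ and $\lambda_2$ are multiplied by the same element of $\Z_S^\times$. Writing $W=\sum_iW_i'\otimes W_i''$, we set
\[
\Xi_W=\sum_i\theta(\eta_1,W_i')\,\theta(\eta_2,W_i''),\qquad\Ls(f,W)=a_1\big((\Xi_W)_f\big).
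\]
\end{defi}

We will see in theorem \ref{pointwise} that $\Xi_W$ is always decomposable.

\section{Quaternionic forms and their theta series}\label{sec3}

\subsection{Quaternion algebras}
Let $\beta\in\hat\Q^\times$ satisfy $\beta_\ell=-1$ for $\ell\notin S$. Define
\[
\hat B=\hat Kj\oplus\hat K,\qquad j^2=-\beta,\qquad jx=\bar xj,\qquad\text{so that}\quad\nu(xj+y)=\beta\nu(x)+\nu(y).
\]
When $\beta_\ell=-1$ we identify $B_\ell$ with $\End_{\Q_\ell}(K_\ell)$, letting $j$ act by conjugation. We put $M_\ell=\End(\OO_\ell)$ for $\ell\notin S$.

Call $\beta$ \emph{coherent} if $\beta\nu(\varsigma)\in\Q_{>0}$ for some $\varsigma\in\hat K^\times$. By class field theory this means $\prod_\ell\chi_{K,\ell}(\beta_\ell)=1$. In that case we fix $\varsigma$. Then $B=K\varsigma j\oplus K$ is a definite quaternion algebra with ring of finite ad\`eles $\hat B$. Every definite algebra containing $K$ and split outside $S$ arises in this way.

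\begin{lemma}\label{orders}
Let $\beta_\ell=-1$, let $c\ge1$ be any integer, and put $O=\OO(c)_\ell$.
\begin{itemize}
\item[(i)] $\End(O)=\{xj+y:\ c\delta x\in O,\ x+y\in O\}$.
\item[(ii)] Let $\ell\mid cd_K$, so that $O$ is local with maximal ideal $\mm$ of index $\ell$. An element $xj+y$ of $\End(O)$ preserves $\mm$ if and only if $c\delta x\in\mm$. Moreover
\[
\nu(1+c\delta O)=1+c^2d_K\Z_\ell,\qquad[O^\times:1+c\delta O]=[\Z_\ell^\times:1+c^2d_K\Z_\ell].
\]
\end{itemize}
\end{lemma}
\begin{proof}
Write $O=\Z_\ell[\varpi]$ with $\varpi-\bar\varpi=c\delta$, taking $\varpi\in\mm$ in case (ii). The element $xj+y$ sends $1$ to $x+y$ and $\varpi$ to $(x+y)\varpi-c\delta x$. This gives (i) and the first claim of (ii). For $s,t\in\Z_\ell$ we have
\[
\nu\big(1+c\delta(s+t\varpi)\big)=1-c^2d_K\big(t-\nu(s+t\varpi)\big),
\]
and $t\mapsto t-\nu(\varpi)t^2$ is onto $\Z_\ell$ by Hensel's lemma. Finally, $O/c\delta O$ and $\Z_\ell/c^2d_K$ are local rings with the same order and the same residue field.
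\end{proof}

The alternating form $v\wedge v'=(v\bar v'-\bar vv')/\delta$ is perfect on $\OO_p$, and $bv\wedge v'=v\wedge\bar bv'$ for $b\in B_p$. Let $[v,v']\in B_p$ be the map $z\mapsto(z\wedge v')v$. Then
\begin{equation}\label{rankone}
[v,v']=-\frac{vv'}{\delta}\,j+\frac{v\bar v'}{\delta},\qquad b\,[v,v']\,\bar b'=[bv,b'v'].
\end{equation}
This bracket identifies $\OO_p\otimes_{\Z_p}\OO_p$ with $M_p$. Put $X=\OO_p\smallsetminus p\OO_p$ and $Y=M_p\smallsetminus pM_p$. The elements of norm $0$ in $Y$ are exactly the $[v,v']$ with $v,v'\in X$. \emph{Functions on $X$ and $Y$ are always extended by zero to $\OO_p$ and $M_p$.}

\subsection{Forms and theta elements}
For the rest of this section $\beta$ is coherent. Let $\UU=\UU_S\times\prod_{\ell\notin S}M_\ell^\times$, where $\UU_S\subset B_S^\times$ is a compact open subgroup, stable under $b\mapsto\bar b$, on which $\omega\circ\nu$ is trivial. We give $\UU$ volume $1$.

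A function is \emph{$m$-analytic} if on each residue class modulo $p^m$ it is given by a power series converging on the corresponding closed polydisc. Fix $m\ge2$ such that $\kappa$, $\eta_{1,p}$ and $\eta_{2,p}$ are $(m-1)$-analytic on units.

Let $\VV=\VV_\omega$ be the Banach space of functions $F:\hat B^\times\times X\to L$, $m$-analytic on $X$, with
\[
F(\gamma zgu,u_p^{-1}v)=\omega(z)^{-1}F(g,v)\qquad(\gamma\in B^\times,\ z\in\hat\Q^\times,\ u\in\UU).
\]
They are homogeneous: $F(g,zv)=\kappa(z)F(g,v)$ for $z\in\Z_p$. Let $\VV^*$ be the space of functions $\Phi$ on $\hat B^\times$, with values in the dual of the homogeneous $m$-analytic functions on $X$, such that $\Phi(\gamma zgu)(F\circ u_p)=\omega(z)\Phi(g)(F)$. Both spaces are finite sums of spaces of invariants of finite groups. Hence
\[
(\Phi,F)=\int_{B^\times\backslash\hat B^\times}\Phi(g)\big(F(g,\cdot)\big)\,dg
\]
identifies $\VV^*$ with the dual of $\VV$.

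A compactly supported, bi-$\UU$-invariant function $\tau$ on $\{h\in\hat B^\times:h_p\in M_p\}$ acts on $\VV$ by
\[
(\tau F)(g,v)=\int\tau(h)\,F(gh^{-1},h_pv)\,dh,
\]
and on $\VV^*$ by transposition. We let $T_\ell$ act through the double coset of the elements of $M_\ell$ of norm $\ell$. It has operator norm $\le1$.

In suitable coordinates each term of $U_pF$ has the form $F(a,pb)=\kappa(a)F(1,pb/a)$, which is $(m-1)$-analytic. So $U_p$ is compact. By Riesz theory \cite{Ser62}, the generalized eigenspaces $\VV_f$ and $\VV_f^*$ are finite-dimensional direct summands, dual to each other and independent of $m$. These are the overconvergent forms of \cite{Buz04}.

Define $I:\VV^*\to\VV$ and the \emph{Petersson product} on $\VV^*$ by
\begin{equation}\label{pet}
(I\Phi)(g,v')=\omega(\nu(g))^{-1}\int_X\kappa(v\wedge v')\,d\Phi(g)(v),\qquad\langle\Phi,\Phi'\rangle=(\Phi',I\Phi).
\end{equation}

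\begin{lemma}\label{adj}
The map $I$ is $\T$-linear.
\end{lemma}
\begin{proof}
Let $\tau$ be $T_\ell$ or $\one_\UU$, so that $\tau(\bar h)=\tau(h)$. Then $(\Phi',\tau I\Phi)$ is the integral over $g$ and $h$ of
\[
\tau(h)\,\omega(\nu(gh^{-1}))^{-1}\iint\kappa(v\wedge h_pv')\,d\Phi(gh^{-1})(v)\,d\Phi'(g)(v').
\]
Replace $g$ by $gh$, use $\Phi'(gh)=\omega(\nu(h))\Phi'(g\bar h^{-1})$ and $v\wedge h_pv'=-v'\wedge\bar h_pv$, and then replace $h$ by $\bar h$. We obtain $(\Phi',\tau I\Phi)=\kappa(-1)(\Phi,\tau I\Phi')$. Using this for both choices of $\tau$ gives $(\Phi',T_\ell I\Phi)=\kappa(-1)(T_\ell\Phi,I\Phi')=(\Phi',IT_\ell\Phi)$.
\end{proof}

\begin{defi}\label{theta}
For $\Phi\in\VV^*$ and $\chi\in\{\varphi,\psi\}$, the \emph{theta element} is
\[
\Theta(\Phi,\chi)=\int_{K^\times\backslash\hat K^\times}\chi(t)^{-1}\int_{\OO_p^\times}\chi_p(v)^{-1}\,d\Phi(t)(v)\,dt.
\]
\end{defi}

The integrand is invariant under $\OO_p^\times$, hence locally constant. If $U_p\Phi=\alpha\Phi$, an integral over $\Z_p^\times+p^n\OO_p$ equals $\alpha^{-n}$ times a value of $\Phi$ at a Gross point of conductor $p^n$. So the Riemann sums of $\Theta$ are the familiar regularized sums over Gross points.

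Let $\epsilon(z)=z_p\prod_\ell|z_\ell|_\ell$, a character of $\Q_{>0}\backslash\hat\Q^\times$. For an eigensystem $f$, define $f(-i)$ by $T_\ell\mapsto\ell^{-i}f(T_\ell)$ for all $\ell\notin S$, including $\ell=p$.

\begin{defi}
An eigensystem $f$ is \emph{critical} if $f(-i)$ occurs in $\VV_{\omega\epsilon^{2i}}$ for some $i\ge1$, some $B$ and some $\UU$.
\end{defi}

\begin{lemma}\label{crit}
Eigensystems of slope $<1$ are not critical. If the eigensystem of an overconvergent eigenform of character $\omega$ is critical, then $k\in\Z_{\ge2}$ and its slope is at least $k-1$.
\end{lemma}
\begin{proof}
If $f(-i)$ occurs, then $f$ has slope $\ge i$, because $\|U_p\|\le1$. Now recall that a finite slope overconvergent eigenform of weight $k$, elliptic or quaternionic, has a semisimple Galois representation with Sen weights $0$ and $k-1$. This follows from the classical case by density on the eigencurves of \cite{Buz07}; see \cite[section 7.5]{BC09}. Applied to $f$ and to $f(-i)$, which has weight $k-2i$, it gives $\{0,k-1\}=\{i,k-1-i\}$. Hence $i=k-1$.
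\end{proof}

\subsection{The theta map}
Let $\GG=\GG_\omega$ be the Banach space of functions $G:\hat B^\times\times\hat B^\times\times Y\to L$, $m$-analytic on $Y$, with
\[
G(\gamma_1z_1g_1u_1,\ \gamma_2z_2g_2u_2,\ u_{1,p}^{-1}\,b\,\bar u_{2,p}^{-1})=\omega(z_1z_2)^{-1}G(g_1,g_2,b).
\]
It carries two commuting actions of $\T$, by operators of norm $\le1$ on the generators. They are obtained by summing $G(g_1h^{-1},g_2,h_pb)$, resp.\ $G(g_1,g_2h^{-1},b\bar h_p)$, over the same cosets $\UU h$ as for $\VV$. By \eqref{rankone}, restriction to rank one matrices is a continuous $\T\otimes\T$-linear map
\[
\res:\GG\to\VV\hat\otimes\VV,\qquad(\res G)(g_1,v_1;g_2,v_2)=G(g_1,g_2,[v_1,v_2]).
\]
In suitable coordinates, each term of $(U_p\otimes U_p)G$ has the form
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto G\begin{pmatrix}a&pb\\pc&p^2d\end{pmatrix}=\kappa(a)\,G\begin{pmatrix}1&pb/a\\pc/a&p^2d/a\end{pmatrix},
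\]
with value $0$ if $p\mid a$. This is $(m-1)$-analytic, so $U_p\otimes U_p$ is compact on $\GG$. Thus for each pair of eigensystems the generalized eigenspace $\GG_{f,f'}$ is a finite-dimensional direct summand. The map $\res$ intertwines the projectors onto $\GG_{f,f'}$ and $\VV_f\otimes\VV_{f'}$.

\begin{lemma}\label{inj}
If $f$ is not critical, then $\res$ is injective on $\GG_{f,f}$.
\end{lemma}
\begin{proof}
Suppose that $\res G=0$. We claim that $G/\nu$ is $m$-analytic. On a class modulo $p^m$ where $\nu\not\equiv0$, the function $\nu$ is an invertible power series. On any other class in $Y$ some entry, say $a$, is a unit, and $(a,b,c,\nu)$ are coordinates on the polydisc. As $G$ vanishes at the $\Z_p$-points with $\nu=0$, it is divisible by $\nu$.

Hence $G=\epsilon(\nu(g_1g_2))\,\nu(b)\,G'$ for a unique $G'\in\GG_{\omega\epsilon^2}$. We have $\epsilon(\nu(h))^{-1}\nu(h_p)=\ell$ on the support of $T_\ell$, also for $\ell=p$. So in each variable the action of $T_\ell$ on $G$ corresponds to that of $\ell T_\ell$ on $G'$.

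Put $Z_i=(\GG_{\omega\epsilon^{2i}})_{f(-i),f(-i)}$. We have shown that the kernel of $\res$ on $Z_i$ is isomorphic to $Z_{i+1}$. For $i\ge1$, $\res$ vanishes on $Z_i$ because $f$ is not critical. Thus $Z_1\cong Z_2\cong\cdots$. But $Z_i=0$ as soon as $f(-i)$ has negative slope. So $Z_1=0$.
\end{proof}

Let $\xi\in C_c^\infty(B_S\times\Q_S^\times/\Z_S^\times)$ be bi-$\UU_S$-invariant. For $n\in\Q_{>0}$ and $h\in\hat B^\times$ put
\[
\tau_n(h)=\xi\big(h_S,n/\nu(h_S)\big)\prod_{\ell\notin S}\one_{M_\ell}(h_\ell)\,\one_{\Z_\ell^\times}\big(n/\nu(h_\ell)\big).
\]
We define the \emph{theta map} $\vartheta=\vartheta_\xi:\GG\to\mathcal Q$ by
\begin{equation}\label{thetamap}
a_n(\vartheta G)=\iint_{(B^\times\backslash\hat B^\times)^2}\ \sum_{h\in g_1^{-1}B^\times\bar g_2^{-1}}\tau_n(h)\,G(g_1,g_2,h_p)\,dg_1\,dg_2.
\end{equation}
The integrand is a finite sum and is right $\UU\times\UU$-invariant, so $\vartheta$ is bounded. Unfolding the sum against $g_1$ and putting $g=\bar g_2^{-1}$ gives
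\begin{equation}\label{unfolded}
a_n(\vartheta G)=\int_{B^\times\backslash\hat B^\times}\omega(\nu(g))\int_{\hat B^\times}\tau_n(h)\,G(gh^{-1},g,h_p)\,dh\,dg.
\end{equation}

\begin{lemma}\label{dec}
The map $\vartheta$ is $\T$-linear for each of the two actions on $\GG$. Every $\vartheta G$ is decomposable, and $(\vartheta G)_f=\vartheta(G_{f,f})$.
\end{lemma}
\begin{proof}
Let $M(e)$ be the set of elements of $M_\ell$ whose norm has valuation $e$. Then
\begin{equation}\label{hecke}
\one_{M(1)}*\one_{M(e)}=\one_{M(e+1)}+\ell\,\one_{\ell M(e-1)}.
\end{equation}
In \eqref{unfolded}, the scalar $\ell\in B_\ell^\times$ contributes $\omega_\ell(\ell)$ if $\ell\ne p$, and it contributes $0$ if $\ell=p$. This proves linearity for the first action. The second is symmetric.

Split $\GG$ into the parts where $U_p\otimes U_p$ has slopes $\le2s$ and $>2s$. On the second part the powers of $p^{-2s}U_p\otimes U_p$ tend to $0$. Hence so do the powers of $p^{-s}U_p$ on its image. After enlarging $L$, the first part is a finite sum of spaces $\GG_{f,f'}$. By linearity, $\vartheta$ maps $\GG_{f,f'}$ into the generalized eigenspaces of both $f$ and $f'$. So it kills $\GG_{f,f'}$ unless $f=f'$, and in that case $f$ has slope $\le s$.
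\end{proof}

\begin{teo}\label{key}
Let $f$ be non-critical. Then $\langle\,,\rangle$ is perfect on $\VV_f^*$. Let $(\Phi_i)$ and $(\Phi_i^\vee)$ be bases of $\VV_f^*$ with $\langle\Phi_i^\vee,\Phi_{i'}\rangle=\delta_{ii'}$. If $G\in\GG$ and $\res G=F_1\otimes F_2$, then
\[
(\vartheta G)_f=\sum_nq^n\sum_i(\tau_n\Phi_i^\vee,F_1)\,(\Phi_i,F_2).
\]
\end{teo}
\begin{proof}
For $F\in\VV_f$ and $\Psi\in\VV_f^*$ put
\[
G_{F,\Psi}(g_1,g_2,b)=\omega(\nu(g_2))^{-1}\int_XF(g_1,bv)\,d\Psi(g_2)(v).
\]
This lies in $\GG$. Indeed, replacing $(g_2,b)$ by $(g_2u,b\bar u_p^{-1})$ multiplies the first factor by $\kappa(\nu(u_p))$ and the integral by its inverse, and the other conditions are immediate. Since $[v_1,v_2]v=(v\wedge v_2)v_1$, homogeneity and \eqref{unfolded} give
\[
\res G_{F,\Psi}=F\otimes I\Psi,\qquad\vartheta G_{F,\Psi}=\sum_n(\Psi,\tau_nF)\,q^n.
\]
By \eqref{hecke} the last series is $\T$-linear in $F$, so it equals its own $f$-component. Lemmas \ref{inj} and \ref{dec} show that $(\vartheta G)_f$ depends only on the $(f,f)$-component of $\res G$. Therefore, for any $G\in\GG$,
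\begin{equation}\label{repro}
(\res G)_{f,f}=F\otimes I\Psi\quad\Longrightarrow\quad(\vartheta G)_f=\sum_n(\Psi,\tau_nF)\,q^n.
\end{equation}

Suppose that $I\Psi=0$. Apply \eqref{repro} to $G=0$ and $\xi=\one_{\UU_S\times\Z_S^\times}$, for which $\tau_1$ is the identity. We get $(\Psi,F)=0$ for all $F\in\VV_f$, so $\Psi=0$. By lemma \ref{adj} and a count of dimensions, $I:\VV_f^*\to\VV_f$ is bijective. So the pairing is perfect.

Finally, let $F$ be the $f$-component of $F_1$ and let $\Psi=\sum_i(\Phi_i,F_2)\Phi_i^\vee$. Then $I\Psi$ is the $f$-component of $F_2$, and \eqref{repro} gives the formula.
\end{proof}

\section{Products of theta series}\label{sec4}

\subsection{A seesaw identity}
Let $\beta$ be arbitrary and let $\xi\in C_c^\infty(B_S\times\Q_S^\times/\Z_S^\times)$. Choose an open subgroup $C\subseteq\OO_S^\times$ such that $\xi(txj+y,\lambda)=\eta_1(t)^{-1}\xi(xj+y,\lambda)$ for $t\in C$. Any small enough $C$ will do. We obtain a test vector
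\[
W_\xi(x,\lambda_1,y,\lambda_2)=[\Z_S^\times:\nu(C)]\cdot\xi(xj+y,\lambda_2)\cdot\one_{\beta_S\nu(C)}(\lambda_1/\lambda_2).
\]

\begin{lemma}\label{span}
Every test vector is a finite sum of vectors $W_\xi$, for various $\beta$.
\end{lemma}
\begin{proof}
Take $C\subseteq\ker\eta_1$ so small that $W$ is invariant under $C$ in $x$ and under $\nu(C)$ in $\lambda_1$. On the support of $W$, the ratio $\lambda_1/\lambda_2$ lies in finitely many cosets $\beta_S\nu(C)$. For each of them take $\xi(xj+y,\lambda)=W(x,\beta_S\lambda,y,\lambda)/[\Z_S^\times:\nu(C)]$.
\end{proof}

Define $\xi_p$ on $B_p$ by
\[
\xi_p(xj+y)=\eta_{1,p}(-\delta x)^{-1}\eta_{2,p}(\delta y)^{-1}\qquad\text{if }xj+y\in M_p\text{ and }\delta x,\delta y\in\OO_p^\times,
\]
and by $0$ elsewhere. It is an $m$-analytic function on $Y$. By \eqref{rankone},
\begin{equation}\label{split}
\xi_p([v,v'])=(\varphi_p^{-1}\one_{\OO_p^\times})(v)\cdot(\psi_p^{-1}\one_{\OO_p^\times})(v')\qquad(v,v'\in X).
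\end{equation}
For coherent $\beta$ we put
\begin{gather}
\uu=\eta_1(\varsigma)\,\eta_{1,p}(-\delta)\,\eta_{2,p}(\delta),\label{unit}\\
\JJ(\xi)=\sum_nq^n\iint_{(K^\times\backslash\hat K^\times)^2}\varphi(t_1)^{-1}\psi(t_2)^{-1}\sum_{h\in t_1^{-1}B^\times\bar t_2^{-1}}\tau_n(h)\,\xi_p(h_p)\,dt_1\,dt_2.\notag
\end{gather}

\begin{prop}\label{seesaw}
One has $U_p^r\,\Xi_{W_\xi}=2\uu\,\JJ(\xi)$ if $\beta$ is coherent, and $U_p^r\,\Xi_{W_\xi}=0$ otherwise.
\end{prop}
\begin{proof}
Put $C_p=\OO_p^\times\cap(1+\delta\OO_p)$ and $\hat C=C\times C_p\times\prod_{\ell\notin S\cup\{p\}}\OO_\ell^\times$. Extend $\xi$ to a function $\tilde\xi$ on $\hat B\times\hat\Q^\times$ by $\xi_p\otimes\one_{\Z_p^\times}$ at $p$ and by $\one_{M_\ell}\otimes\one_{\Z_\ell^\times}$ at the other $\ell\notin S$. Let
\[
\Sigma=\sum_{n_1,n_2\in\Q_{>0}}q^{n_1+n_2}\iint_{(\hat K^\times)^2}\eta_1(x)\eta_2(y)\,\tilde\xi\Big(xj+y,\frac{n_2}{\nu(y)}\Big)\one_{\beta\nu(\hat C)}\Big(\frac{n_1\nu(y)}{n_2\nu(x)}\Big)dx\,dy.
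\]
We first show that
\begin{equation}\label{step1}
U_p^r\,\Xi_{W_\xi}=\eta_{1,p}(-\delta)\,\eta_{2,p}(\delta)\,[\hat\Z^\times:\nu(\hat C)]\cdot\Sigma.
\end{equation}
Compare the term $(n_1,n_2)$ on the right with the term $(p^rn_1,p^rn_2)$ of the product $\Xi_{W_\xi}$. Away from $p$ the local factors agree by definition, as $p^r$ is a unit there.

At $p$, lemma \ref{orders} shows that the support of $\xi_p$ is given by $\delta y\in\OO_p^\times$ and $-x/y\in C_p$. It also shows that $\nu(C_p)=\Z_p^\times\cap(1+d_K\Z_p)$ and $[\OO_p^\times:C_p]=[\Z_p^\times:\nu(C_p)]$; both are clear if $r=0$. So the factor at $p$ on the right is $1$ if $p^rn_1,p^rn_2\in\Z_p^\times$ and $n_1+n_2\in\Z_p$, and is $0$ otherwise. This proves \eqref{step1}.

If $\beta$ is not coherent, the last factor in the integrand of $\Sigma$ vanishes identically. Assume from now on that $\beta$ is coherent. Let $H$ be the torus of pairs $(s_1,s_2)$ in $K^\times\times K^\times$ with $\nu(s_1)=\nu(s_2)$, and let $H_C=H(\hat\Q)\cdot(\hat C\times1)$. On $H_C$ consider
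\[
E(s_1,s_2)=\eta_1(s_1)\eta_2(s_2)\sum_{x,y\in K^\times,\ \lambda\in\Q_{>0}}\tilde\xi\big(s_1x\varsigma j+s_2y,\ \lambda/\nu(s_2)\big)\,q^{\lambda\nu(x\varsigma j+y)}.
\]
Its coefficients are locally constant and invariant under $H(\Q)$ and $\hat C\times1$.

The group $H(\Q)$ acts freely on the triples $(x,y,\lambda)$. The orbits are the fibres of the map to $(n_1,n_2)=(\lambda\beta\nu(\varsigma x),\lambda\nu(y))$. By Hasse's norm theorem, every pair contributing to $\Sigma$ is in its image. Unfolding therefore gives
\[
\Sigma=\eta_1(\varsigma)\int_{H(\Q)\backslash H_C}E.
\]

By class field theory, the projection $\hat\Q^\times=\Q_{>0}\times\hat\Z^\times\to\hat\Z^\times$ identifies $\nu(\hat K^\times)/\nu(K^\times)$ with $\ker\chi_K$. So the open subgroup $H(\Q)\backslash H_C$ of $(K^\times\backslash\hat K^\times)^2$ has index $\frac12[\hat\Z^\times:\nu(\hat C)]$. By Hilbert's theorem 90, the homomorphism
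\[
(t_1,t_2)\mapsto(s_1,s_2)=\big((t_1t_2)^{-1},(t_1\bar t_2)^{-1}\big)
\]
maps $(\hat K^\times)^2$ onto $H(\hat\Q)$. Hence $E$ and its pullback have the same average, that is,
\[
\iint_{(K^\times\backslash\hat K^\times)^2}E(s_1,s_2)\,dt_1\,dt_2=\tfrac12[\hat\Z^\times:\nu(\hat C)]\int_{H(\Q)\backslash H_C}E.
\]
The left side is $\JJ(\xi)$, because $t_1^{-1}(xj+y)\bar t_2^{-1}=s_1xj+s_2y$ and $\eta_1(s_1)\eta_2(s_2)=\varphi(t_1)^{-1}\psi(t_2)^{-1}$, while $\xi_p$ vanishes if $xy=0$. Together with \eqref{step1}, this proves the proposition.
\end{proof}

\begin{teo}\label{pointwise}
For every test vector $W$, the series $\Xi_W$ is decomposable. Let $f$ be a non-critical eigensystem. Then $\Ls(f,W_\xi)=0$ if $\beta$ is not coherent. If $\beta$ is coherent, then with the notation of theorem \ref{key},
\[
\Ls(f,W_\xi)=2\uu\sum_i\Theta(U_p^{-r}\tau_1\Phi_i^\vee,\varphi)\,\Theta(\Phi_i,\psi).
\]
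\end{teo}
\begin{proof}
By lemma \ref{span} and proposition \ref{seesaw}, it suffices to treat $W_\xi$ with $\beta$ coherent. For $\chi\in\{\varphi,\psi\}$ consider the Poincar\'e series
\begin{align*}
F_\chi(g,v)&=\int\chi(t)^{-1}\sum_{u\in\UU\cap t^{-1}B^\times g}(\chi_p^{-1}\one_{\OO_p^\times})(u_pv)\,dt,\\
G(g_1,g_2,b)&=\iint\varphi(t_1)^{-1}\psi(t_2)^{-1}\sum_{u_i\in\UU\cap t_i^{-1}B^\times g_i}\xi_p(u_{1,p}\,b\,\bar u_{2,p})\,dt_1\,dt_2,
\end{align*}
with $t,t_1,t_2$ running over $K^\times\backslash\hat K^\times$. The integrands are finite sums, invariant under an open subgroup containing $\OO_p^\times$. So $F_\chi\in\VV$ and $G\in\GG$.

Unfolding with $g=tu$ and $g_i=t_iu_i$ gives $(\Phi,F_\chi)=\Theta(\Phi,\chi)$ and $\vartheta G=\JJ(\xi)$. By \eqref{split}, $\res G=F_\varphi\otimes F_\psi$. So $\JJ(\xi)$ is decomposable by lemma \ref{dec}, and theorem \ref{key} gives
\begin{equation}\label{Jf}
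\JJ(\xi)_f=\sum_nq^n\sum_i\Theta(\tau_n\Phi_i^\vee,\varphi)\,\Theta(\Phi_i,\psi).
\end{equation}
The series $\sum_n\Theta(\tau_n\Psi,\varphi)q^n$ is $\T$-linear in $\Psi$. We conclude by applying $U_p^{-r}$ and proposition \ref{seesaw}.
\end{proof}

\subsection{The trace of a product of newforms}\label{newforms}
Assume (A) and (B), and let $S$ be the set of primes dividing $ND$. Let $\beta^\circ$ have component $N$ at the primes $\ell\mid N$ and $-1$ elsewhere. Since $\prod_\ell\chi_{K,\ell}(-1)=-1$, it is coherent exactly when $\chi_K(N)=-1$. In the corresponding algebra define an order $\EE$ of reduced discriminant $N$ by
\[
\EE_\ell=\OO_\ell j+\OO_\ell\quad(\ell\mid N),\qquad\EE_\ell=\End(\OO(c)_\ell)\quad(\ell\nmid N),
\]
and put $\xi^\circ=\one_{\EE_S\times\Z_S^\times}$. With $\mathbf e_\ell$ an additive character of $\Q_\ell$ with kernel $\Z_\ell$, set
\begin{equation}\label{gauss}
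\mathfrak g=\prod_{\ell\mid c}\mathfrak g_\ell,\qquad\mathfrak g_\ell=|c|_\ell^2\prod_{i=1}^2\ \sum_{a\in(\OO_\ell/c)^\times}\eta_{i,\ell}(a)^{-1}\,\mathbf e_\ell\Big(\Tr_{K/\Q}\frac a{c\delta}\Big).
\end{equation}
This is a $p$-adic unit. It does not depend on the $\mathbf e_\ell$, because $\omega_\ell$ is unramified.

\begin{prop}\label{trace}
At a classical point,
\[
U_p^r\,\Tr_{ND/N}\big(\theta_{\eta_1}(q^N)\,\theta_{\eta_2}(q)\big)=
\begin{cases}
2\,\uu\,\mathfrak g\,[\hat\OO^\times:\hat\OO(c)^\times]^2\,\JJ(\xi^\circ)&\text{if }\chi_K(N)=-1,\\
0&\text{if }\chi_K(N)=1.
\end{cases}
\]
\end{prop}
\begin{proof}
\emph{Step 1: reduction to a local computation.}
All local functions below carry the factor $\one_{\Z_\ell^\times}(\lambda)$, which we omit. For $\ell\mid D$ put $e_\ell=[\Z_\ell^\times:\nu(\OO_\ell^\times)]$ and
\[
\xi_\ell(xj+y)=e_\ell^{-1}\cdot
\begin{cases}
(\eta_{1,\ell}^{-1}\one_{\OO_\ell^\times})(x)\,(\eta_{2,\ell}^{-1}\one_{\OO_\ell^\times})(y)&\text{if }\ell\mid c,\\
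\one_{\OO_\ell}(x)\,\one_{\OO_\ell}(y)&\text{if }\ell\nmid c.
\end{cases}
\]
For $\ell\mid N$ put $\xi_\ell=\one_{\EE_\ell}$. With $C=\OO_S^\times$ we have $\theta_{\eta_1}(q^N)\theta_{\eta_2}(q)=\sum_\beta\Xi_{W_\xi}$. Here $\beta_\ell=N$ for $\ell\mid N$. For $\ell\mid D$, $\beta_\ell$ runs over representatives of $\Z_\ell^\times/\nu(\OO_\ell^\times)$, one of which is $-1$. By proposition \ref{seesaw}, $U_p^r$ sends this product to the sum of the $2\uu\JJ(\xi)$ over the coherent $\beta$.

At a classical point, $\xi_p$ is a locally constant function times a homogeneous polynomial. So $\JJ(\xi)$ is a linear combination of derivatives of classical quaternary theta series. The transformation law of theta series says that $\mathrm{SL}_2(\Z_\ell)$ acts on it through the Weil representation on $\xi_\ell$ for the form $\lambda\nu$ (cf.\ \cite[section 1]{JL70}). In this representation $\begin{psmallmatrix}1&a\\0&1\end{psmallmatrix}$ multiplies by $\mathbf e_\ell(a\lambda\nu)$. The Weyl element acts by the self-dual Fourier transform $\xi\mapsto\hat\xi$ if $B_\ell$ is split, and by its negative otherwise.

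The trace commutes with $U_p$ and equals $\prod_{\ell\mid D}\Tr_\ell$. Here $\Tr_\ell=|D|_\ell^{-1}(1+\ell^{-1})\Av$, and $\Av$ is the average over $\mathrm{SL}_2(\Z_\ell)$.

\emph{Step 2: division algebras.}
If $\ell\mid D$ and $\beta_\ell\neq-1$, then $B_\ell$ is a division algebra. An invariant function is supported on the maximal order $\{\nu\in\Z_\ell\}$, and so is its Fourier transform. It is therefore periodic under the dual lattice, which is strictly larger. So it vanishes. Thus only $\beta^\circ$ can contribute, which settles the case $\chi_K(N)=1$.

\emph{Step 3: two maximal orders.}
Let $\beta=\beta^\circ$ and $\ell\mid D$. Write $O=\OO(c)_\ell$, $\EE=\End(O)$ and $\EE'=\End(\mm)$. Averaging first over the upper unipotent matrices gives
\begin{equation}\label{av}
\Av\xi=\Av\big(\one_{\{\nu\in\Z_\ell\}}\,\hat\xi\big).
\end{equation}
The lattices $\EE$ and $\EE'$ are self-dual, so their characteristic functions are invariant. The Fourier transform of $\one_{\EE\cap\EE'}$ is $\ell^{-1}\one_{\EE+\EE'}$. In a suitable basis, $\EE+\EE'$ consists of the matrices $\begin{psmallmatrix}a&b/\ell\\c'&d\end{psmallmatrix}$ with $a,b,c',d\in\Z_\ell$. So its elements of integral norm form $\EE\cup\EE'$. Solving \eqref{av} for $\one_{\EE\cap\EE'}$, we find
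\begin{equation}\label{iwahori}
\Av\one_{\EE\cap\EE'}=(\one_\EE+\one_{\EE'})/(\ell+1).
\end{equation}

The group $H_0=H(\Q_\ell)\cap(\OO_\ell^\times)^2$ acts on $B_\ell$ by $s(xj+y)=s_1xj+s_2y$. These maps are similitudes with unit multiplier, so \eqref{iwahori} also holds for $s\EE$ and $s\EE'$. Write $\xi\sim\xi'$ if the two local functions give the same $\JJ$, whatever the other components are. The expression of $\JJ$ as an integral over $H$ shows that, for any lattice $\Lambda$,
\begin{equation}\label{equiv}
\one_{s\Lambda}\sim\eta_1(s_1)\eta_2(s_2)\,\one_\Lambda\qquad(s\in H_0).
\end{equation}

\emph{Step 4: the case $\ell\nmid c$.}
Here $e_\ell=2$ and $\hat\xi_\ell=\frac12|d_K|_\ell\one_\Lambda$ with $\Lambda=\delta^{-1}(\OO_\ell j+\OO_\ell)$. Let $b=xj+y\in\Lambda$ have integral norm. Its trace is integral, and $ba=\bar ab+(a-\bar a)y$ for $a\in\OO_\ell$. So $\OO_\ell+\OO_\ell b$ is a compact ring. It stabilizes a fractional ideal of $K_\ell$, hence $b\in\EE\cup\EE'$. Conversely, $\Lambda$ contains $\EE$ and $\EE'=(\varpi/\bar\varpi,1)\EE$, where $\varpi$ is a uniformizer. Now \eqref{av}--\eqref{equiv} give
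\[
\Tr_\ell\xi_\ell=\tfrac12(\one_\EE+\one_{\EE'})\sim\one_\EE.
\]

\emph{Step 5: the case $\ell\mid c$.}
Use the coordinates $(x',y')=(-c\delta x,c\delta y)$. The lattice $\OO_\ell j+\OO_\ell$ has volume $|d_K|_\ell$, and both $\eta_i$ have conductor exactly $c\OO_\ell$. So the usual evaluation of Gauss sums shows that $\hat\xi_\ell$ is supported on $x',y'\in\OO_\ell^\times$, where it equals
\[
e_\ell^{-1}|D|_\ell\,\mathfrak g_\ell\cdot\eta_1(-\lambda\bar x')\,\eta_2(-\lambda\bar y').
\]
The condition $\nu\in\Z_\ell$ cuts out the group
\[
J'=\{(x',y')\in(\OO_\ell^\times)^2:\ \nu(y'/x')\in1+D\Z_\ell\}.
\]
On $J'$ we have $\eta_1(-\lambda\bar x')\eta_2(-\lambda\bar y')=\eta_1(x')^{-1}\eta_2(y')^{-1}$, since $\omega_\ell$ is unramified. By lemma \ref{orders}, $\EE\smallsetminus\EE'$ is the subgroup
\[
J=\{(x',y'):\ x'\in O^\times,\ y'/x'\in1+c\delta O\},
\]
on which this character is trivial. The same lemma gives $J'=H_0J$ and
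\[
[J':J]=[\OO_\ell^\times:O^\times]\cdot\frac{[\OO_\ell^\times:1+c\delta O]}{[\nu(\OO_\ell^\times):1+D\Z_\ell]}=e_\ell\,[\OO_\ell^\times:O^\times]^2.
\]
Decompose $J'$ into cosets $sJ$ with $s\in H_0$. By \eqref{iwahori}, $\Av\one_{sJ}=\frac\ell{\ell+1}(\one_{s\EE}-\ell^{-1}\one_{s\EE'})$. Hence
\[
\Tr_\ell\xi_\ell\sim\mathfrak g_\ell\,[\OO_\ell^\times:O^\times]^2\,\big(\one_\EE-\ell^{-1}\one_{\EE'}\big).
\]
Finally $\mm=\ell\,\OO(c/\ell)_\ell$, so $\EE'$ is invariant on both sides under $\OO(c/\ell)_\ell^\times$. By (B), one of $\varphi,\psi$ is non-trivial on this group, whence $\one_{\EE'}\sim0$. Multiplying the local factors proves the proposition.
\end{proof}

\section{Factorization of triple product $p$-adic $L$-functions}

\subsection{Families of quaternionic forms}
We return to the families of section \ref{setting}, and we use the following known facts.
\begin{itemize}
\item[(a)] Overconvergent quaternionic forms of classical weight $k$ and slope $<k-1$ are classical \cite{Buz04}. Let $f=\Hf_w$ with $w$ good. By the Jacquet--Langlands correspondence and multiplicity one, $\T$ then acts on $\VV_f^*$ by scalars, and $\VV_f^*$ is the space of $\UU_S$-invariants in the $S$-component of the transfer of $f$ to $B$. In particular it is zero or absolutely simple over the Hecke algebra $\mathcal H$ of $(B_S^\times,\UU_S)$.
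\item[(b)] Under (A), with $\chi_K(N)=-1$ and $\UU=\hat\EE^\times$, this space is a line. This is \cite{Cas73} at the split primes dividing $N$ and \cite[section 6]{Gro88} at the inert ones.
\end{itemize}

The definition of $\VV^*$ makes sense over $\I$; for a Hida family we use $\I$-valued measures. Let $\Pi$ be the $\I$-module of $\Hf$-eigenforms in it. For $\Phi,\Phi'\in\Pi$, the formulas of section \ref{sec3} define $\langle\Phi,\Phi'\rangle\in\I[1/p]$ and $\Theta(\Phi,\chi)\in R[1/p]$, compatibly with specialization.

\begin{lemma}\label{fam}
For all but finitely many points $w$ of $\I$, the eigensystem $\Hf_w$ is not critical and $\Pi$ specializes isomorphically to $\VV^*_{\Hf_w}$. The pairing on $\Pi_\FF=\Pi\otimes_\I\FF$ is perfect, and $\mathcal H\otimes\FF\to\End_\FF(\Pi_\FF)$ is onto. Given any point $w$, a non-zero element of $\Pi_\FF$ can be rescaled so as to be defined and non-zero at $w$.
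\end{lemma}
\begin{proof}
The slopes in the family are bounded, so lemma \ref{crit} leaves finitely many critical points. For the same reason there are infinitely many good points.

Let $\mathfrak p$ be the ideal generated by the $T_\ell-a_\ell(\Hf)$, $\ell\notin S$. For a Coleman family, form $\VV$ over $\I$ and put $\MM_n=\VV/\mathfrak p^n\VV$. This module is finitely generated, because $U_p$ is compact and $a_p(\Hf)$ is a unit. For a Hida family, define $\MM_n$ in the same way, replacing $\VV$ by the $\I[1/p]$-dual of the module of ordinary measure-valued forms. After inverting $p$, that module is finite projective and specializes to the slope zero part of $\VV^*$ (cf.\ \cite{Hid88}, \cite{BD07}).

In both cases $\MM_n$ is finite over the Dedekind ring $\I[1/p]$. Its fibre at $w$ is dual to the part of $\VV^*$ killed by $\mathfrak p_w^n$, and $\Pi[1/p]$ is the dual of $\MM_1$. This gives the last assertion.

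By (a), the fibres of $\MM_1$ and $\MM_2$ have the same dimension at infinitely many points, hence at almost all points. There the generalized eigenspace equals the eigenspace, which proves the first assertion. Perfectness and surjectivity can now be checked at one good point outside the exceptional set. There they follow from theorem \ref{key}, resp.\ from (a) and Burnside's theorem.
\end{proof}

\subsection{The factorization}
We say that $\Ls(\Hf,W)$ \emph{exists} if some element of $R\otimes_\I\FF$ takes the value $\Ls(\Hf_w,W)$ at all points $w$ of $R$ outside the fibres over finitely many points of $\I$. Such an element is unique, since $R[1/p]$ is a Jacobson domain. We extend the notation $\FF$-linearly in $W$.

\begin{teo}\label{general}
Assume only \eqref{selfdual}. Then $\Ls(\Hf,W)$ exists for every test vector $W$. We have $\Ls(\Hf,W_\xi)=0$ if $\beta$ is not coherent. If $\beta$ is coherent and $(\Phi_i)$, $(\Phi_i^\vee)$ are dual bases of $\Pi_\FF$, then
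\[
\Ls(\Hf,W_\xi)=2\uu\,a_p(\Hf)^{-r}\sum_i\Theta(\tau_1\Phi_i^\vee,\varphi)\,\Theta(\Phi_i,\psi).
\]
For all $\Phi,\Phi'\in\Pi_\FF$ there is a test vector $W$ with coefficients in $\FF$ such that $\Ls(\Hf,W)=\uu\,\Theta(\Phi,\varphi)\,\Theta(\Phi',\psi)$.
\end{teo}
\begin{proof}
The restriction of $\eta_1$ to $\OO_S^\times$ has finite order, so the decomposition in lemma \ref{span} can be chosen independently of the point. By theorem \ref{pointwise} and lemma \ref{fam}, the displayed expression has the required specializations.

For the last claim, choose $\tau\in\mathcal H\otimes\FF$ acting on $\Pi_\FF$ as $\Psi\mapsto\frac12a_p(\Hf)^r\langle\Psi,\Phi'\rangle\Phi$. Put $\xi(b,\lambda)=\tau(b)\one_{\Z_S^\times}(\lambda\nu(b))$, so that $\tau_1=\tau$. Since $\sum_i\langle\Phi_i^\vee,\Phi'\rangle\Phi_i=\Phi'$, we may take $W=W_\xi$.
\end{proof}

This proves theorem \ref{B}, as $S$ can be enlarged at will.

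Now take the setting of section \ref{newforms}. If $\chi_K(N)=-1$, let $\UU=\hat\EE^\times$. By (b) and lemma \ref{fam}, $\Pi$ has rank one. For $0\ne\Phi\in\Pi$ and $\chi\in\{\varphi,\psi\}$, the integrand in definition \ref{theta} is invariant under $\hat\OO(c)^\times$. We put
\begin{equation}\label{thetac}
\begin{aligned}
\Theta_c(\Phi,\chi)&=\sum_{t\in\Pic\OO(c)}\chi(t)^{-1}\int_{\OO_p^\times}\chi_p^{-1}\,d\Phi(t)\\
&=\#\OO(c)^\times\cdot[\hat\OO^\times:\hat\OO(c)^\times]\cdot\Theta(\Phi,\chi)\ \in R.
\end{aligned}
\end{equation}

\begin{teo}\label{explicit}
Assume \textup{(A)} and \textup{(B)}, and let $w$ be any classical point. If $\chi_K(N)=1$, the coefficient in \eqref{interp} is zero. If $\chi_K(N)=-1$, the right side of \eqref{main} is defined at $w$ and equal to that coefficient. In particular, theorem \ref{A} holds.
\end{teo}
\begin{proof}
The first case follows from proposition \ref{trace}, as $a_p(\Hf_w)\ne0$. In the second case, $\Hf_w$ is not critical by lemma \ref{crit}. The right side of \eqref{main} is unchanged by rescaling $\Phi$, so we may assume $\Phi_w\neq0$. Then $\Phi_w$ spans $\VV^*_{\Hf_w}$ by (b), and $\langle\Phi_w,\Phi_w\rangle\ne0$ by theorem \ref{key}. For $\xi^\circ$ the operator $\tau_1$ is the identity, so \eqref{Jf} gives
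\[
a_1\big(\JJ(\xi^\circ)_{\Hf_w}\big)=\frac{\Theta(\Phi_w,\varphi_w)\,\Theta(\Phi_w,\psi_w)}{\langle\Phi_w,\Phi_w\rangle}.
\]
Combine this with proposition \ref{trace}, remark \ref{hol} and \eqref{thetac}.
\end{proof}

\subsection{Integrality}
Let $\Hf$ be a Hida family. Let $\eta_\Hf\in\I$ be any element whose product with the projector onto $\Hf$ preserves the ordinary $\I$-adic cusp forms of tame level $N$. The congruence number used in \cite{Mar23} is such an element.

\begin{cor}\label{integral}
Assume \textup{(A)--(C)} and $\chi_K(N)=-1$, and let $\Phi$ be primitive. Then $\mathscr A_\Hf=\eta_\Hf/\langle\Phi,\Phi\rangle$ lies in $\I$, and
\[
\eta_\Hf\cdot\Ls(\Hf,\Hg,\Hh)=\mathfrak C\cdot\mathscr A_\Hf\cdot\Theta_c(\Phi,\varphi)\cdot\Theta_c(\Phi,\psi).
\]
\end{cor}
\begin{proof}
Only the integrality of $\mathscr A_\Hf$ needs proof. For $i=1,2$ choose $g_i\in\hat B^\times$, linear coordinates $(a,b)$ on $\OO_p$, and a locally constant function $\rho_i:\Z_p\to\Z$. Put $F_i(a,b)=\kappa(a)\rho_i(b/a)$. Such functions span a dense submodule of the continuous homogeneous functions on $X$. In the induced coordinates on $M_p=\OO_p\otimes\OO_p$, the function
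\[
F_{12}=\kappa(b_{11})\,\rho_1(b_{21}/b_{11})\,\rho_2(b_{12}/b_{11})
\]
restricts to $F_1\otimes F_2$ on rank one matrices. With $\tau_n$ attached to $\xi^\circ$, put
\[
E=\sum_nq^n\sum_{h\in g_1^{-1}B^\times\bar g_2^{-1}}\tau_n(h)\,F_{12}(h_p)\ \in\I[\![q]\!].
\]
At a classical weight $k>2$, this is a theta series with harmonic polynomial $b_{11}^{k-2}$ and a congruence condition at $p$, for a lattice of level $N$ and square discriminant. So $E$ is an $\I$-adic cusp form of tame level $N$, and so is its ordinary projection.

At each point, $E=\vartheta G$ for $G(g_1',g_2',b)=\sum F_{12}(u_{1,p}b\bar u_{2,p})$, summed over $u_i\in\UU\cap g_i^{-1}B^\times g_i'$. This function has the right central character because $\hat\Q^\times=\Q^\times\hat\Z^\times$. As in the proof of theorem \ref{pointwise}, it follows that the coefficient of $\Hf$ in $E$ is
\[
\Phi(g_1)(F_1)\cdot\Phi(g_2)(F_2)\big/\langle\Phi,\Phi\rangle.
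\]
Its product with $\eta_\Hf$ lies in $\I$. Hence $\mathscr A_\Hf\,\mathfrak c^2\subseteq\I$, where $\mathfrak c$ is the ideal generated by the values of $\Phi$. No prime of height one contains $\mathfrak c$, and $\I$ is normal. So $\mathscr A_\Hf\in\I$.
\end{proof}

\subsection{An example}
We check the constant in \eqref{main} at a point where $p=2$ ramifies in $K$ and the slope is positive. Take $K=\Q(i)$, $\eta_1=\eta_2=1$ and $N=11$. Then $r=2$, $D=1$ and $\uu=\mathfrak g=1$. Let $f$ be a $2$-stabilization of the newform of weight $2$ and level $11$. Its eigenvalue $\alpha=a_2(f)=-1\pm i$ has slope $1/2$.

The order $\EE$ has two ideal classes, with unit groups of orders $4$ and $6$. The Brandt eigenfunction $\phi$ takes the values $2$ and $-3$ on them. The distribution $\Phi(g)$ gives mass $\phi(g')-\alpha^{-1}\phi(g)$ to the residue disc attached to a $2$-neighbour $g'$ of $g$. One finds
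\[
\Theta_1(\Phi,1)=-2(3+2\alpha^{-1}),\qquad\langle\Phi,\Phi\rangle=\tfrac52(1-\alpha^{-2})(\alpha^2-2).
\]
So \eqref{main} predicts $\alpha^2\Ls=(3\alpha+2)/10$.

On the other hand, let $\theta=\sum_{n\text{ odd}}\sum_{e\mid n}\chi_K(e)q^n$. For $n=0,\dots,5$, the coefficients of $q^{2^{n+2}}$ in $\theta(q^{11})\theta(q)$ are $0,0,2,0,4,8$. These are the values of
\[
\frac{2^n}{5}+\sum_{\alpha=-1\pm i}\frac{3\alpha+2}{10}\,\alpha^n,
\]
whose first term is the Eisenstein contribution.

\end{document}
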